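\documentclass{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\con}{\mathrm{con}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Hausdorff Dimension and the KMS Spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let an \'etale groupoid act by local scalings on a compact metric space $X$ of finite Hausdorff dimension. We show that its $C^*$-algebra has a KMS state at inverse temperature $\dim X$, with no assumption on the Hausdorff measure. We also determine all inverse temperatures. For a minimal groupoid they consist of $\dim X$ alone if every point is conical, and otherwise of all real numbers greater than or equal to the dimension of the conical set. We apply the results to local homeomorphisms, to groups of circle diffeomorphisms and to the Sierpinski octafold, and we show that pointwise scaling is not sufficient.
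\end{abstract}
\maketitle

\section{Introduction}

Consider three metrics on $X=\{0,1\}^{\mathbb N}$, in which two sequences whose longest common prefix has length $n$ are at distance
\[
2^{-n},\qquad 2^{-n}/(n+1),\qquad\text{or}\qquad (n+1)2^{-n}.
\]
In each case $X$ has Hausdorff dimension $1$ and the shift doubles small distances in the limit. The corresponding action $S_j\mapsto 2^{it}S_j$ on the Cuntz algebra $\mathcal O_2$ has a KMS state exactly at inverse temperature $1$. For the first metric this state comes from the Hausdorff measure. For the second the Hausdorff measure is zero, and for the third it is infinite. The dimension is therefore an inverse temperature even when the Hausdorff measure cannot supply the state. We prove that this always happens, and we find the other inverse temperatures.

Ionescu and Kumjian \cite{IK} consider a local homeomorphism $T$ of a compact metric space $(X,\rho)$ that satisfies the \emph{local scaling condition}. This means that, for a continuous function $\varphi$,
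\begin{equation}\label{eq:limit}
\lim_{y\to x}\frac{\rho(Tx,Ty)}{\rho(x,y)}=e^{\varphi(x)}
\end{equation}
uniformly in $x$. Their main theorem gives a KMS state at $\beta=\dim X$ on the $C^*$-algebra of the Renault--Deaconu groupoid, under the standing assumptions $0<\beta<\infty$ and $0<\HH^\beta(X)<\infty$. They suggest that the hypotheses can be weakened, since the conclusion holds for the Sierpinski octafold, where the limit is not uniform.

Our main result (Theorem \ref{thm:main}) removes the assumption on the Hausdorff measure. It applies to \'etale groupoids with a \emph{scaling cocycle} (Definition \ref{def:scaling}). For a single map this is an asymptotic form of local scaling, which the octafold satisfies. The theorem also expresses the whole set of inverse temperatures through the dimensions of the conical parts of closed invariant sets. No expansion, transitivity or H\"older condition is needed. By contrast, for general continuous cocycles every closed subset of $\mathbb R$ occurs as a set of inverse temperatures, even for minimal actions \cite{CV}.

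Several cases are classical. For expanding maps one can combine \cite{KR} with Bowen's formula, which is proved for metric spaces in \cite{Ru}. Higher-rank graphs are treated in \cite{FGLP}. For Kleinian groups, our description of the exponents of conformal measures corresponds to results of Sullivan \cite{Su79,Su87} and Bishop and Jones \cite{BJ}. For rational maps, the least exponent was identified by Denker and Urba\'nski, Przytycki and McMullen \cite{DU,Pr,Mc}, and Thomsen \cite{Th} related conformal measures to KMS states. These papers on rational maps allow critical points, which we do not. For finitely generated groups of real-analytic circle diffeomorphisms, He, Jiao and Xu \cite{HJX} construct a conformal measure on an exceptional minimal set whose exponent is the dimension of that set. Deroin, Kleptsyn and Navas \cite[Section 1.3]{DKN} left open whether a conformal measure exists on such a set without analyticity. We show that one exists for every countable group of $C^1$ diffeomorphisms (Corollary \ref{cor:circle}).

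We obtain our measures as limits of normalized covering contents. This is the classical way to construct Haar measure \cite{Ha}; compare Mycielski's measures invariant under isometries of open sets \cite{My}. The additional idea is to add two covering costs that scale in the same way, one with zero content and one with positive content. We also use two standard devices: hyperbolic times \cite{Pl}, and weights tempered by word length, as in \cite{CV}.

The last section contains examples. One of them shows that the theorem fails if \eqref{eq:limit} is only assumed pointwise, even for an expanding, locally bi-Lipschitz map with constant $\varphi$.

\section{Preliminaries}

Throughout, $(X,\rho)$ is a nonempty compact metric space and $B(x,\delta)$ is an open ball. We write $\HH^p$ for $p$-dimensional Hausdorff measure and $\dim$ for Hausdorff dimension, with $\dim\emptyset=-\infty$. For a Borel probability measure $\mu$ on $X$ and $p>0$ we use two standard facts. The first is the mass distribution principle, and the second follows from the $5r$-covering lemma \cite[Theorem 1.2]{He}.
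\begin{itemize}
\item[(D1)] If $\mu(B(x,\delta))\le C\delta^p$ for all $x$ and all small $\delta$, then $\dim X\ge p$.
\item[(D2)] If for each $x\in A$ there are arbitrarily small $\delta$ with $\mu(B(x,\delta))\ge\delta^p$, then $\dim A\le p$.
\end{itemize}

A \emph{content} is a finite, nonnegative, monotone, subadditive function $\lambda$ on the compact subsets of $X$ that is additive on disjoint pairs. For each content there is a Borel measure $\mu$ such that
\begin{equation}\label{eq:content}
\mu(V)=\sup\{\lambda(A):A\subset V,\ A\text{ compact}\}
\end{equation}
for all open $V$ \cite[Section 53]{Ha}.

Let $G$ be a second countable, locally compact, Hausdorff \'etale groupoid with unit space $X$ and range and source maps $r,s$. Put $G_x=s^{-1}(x)$. For $K\subset G$, let $K^n$ be the set of products of $n$ elements of $K$, with $K^0=X$. A \emph{bisection} is a set $S\subset G$ on which $r$ and $s$ are injective. If $S$ is open or compact, then $s|_S$ is a homeomorphism onto its image, and
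\[
g_S=r\circ(s|_S)^{-1}:s(S)\to r(S)
\]
is a homeomorphism. A set $Y\subset X$ is \emph{invariant} if $r(s^{-1}(Y))=Y$. We call $G$ \emph{minimal} if $X$ is the only nonempty closed invariant set.

A continuous cocycle $c:G\to\mathbb R$ defines an action $\alpha$ of $\mathbb R$ on $C^*(G)$ by $\alpha_t(f)=e^{itc}f$ for $f\in C_c(G)$. The \emph{KMS spectrum} $\Sigma$ is the set of $\beta\in\mathbb R$ for which there is an $(\alpha,\beta)$-KMS state. It is closed \cite[Proposition 5.3.23]{BR}. A probability measure $\mu$ on $X$ is \emph{$\beta$-conformal} if
\begin{equation}\label{eq:conformal}
\mu(r(S))=\int_{s(S)}e^{-\beta c((s|_S)^{-1}x)}\,d\mu(x)
\end{equation}
for every open bisection $S$. In that case $\omega_\mu(f)=\int_Xf\,d\mu$, $f\in C_c(G)$, defines an $(\alpha,\beta)$-KMS state. Conversely, every $(\alpha,\beta)$-KMS state restricts on $C(X)$ to a $\beta$-conformal measure (\cite[Proposition II.5.4]{Re}, \cite[Theorem 1.3]{Ne}). Thus $\Sigma$ is the set of exponents of conformal measures. If $c\ge0$ on $G_x$, then $f\mapsto f(x)$ defines a ground state, that is, a KMS state at $\beta=\infty$ \cite[Proposition II.5.4]{Re}.

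Let $T:X\to X$ be a local homeomorphism, let $\varphi\in C(X,\mathbb R)$, and put $\varphi_n=\sum_{k=0}^{n-1}\varphi\circ T^k$. The \emph{Renault--Deaconu groupoid} of $T$ and the cocycle of $\varphi$ are
\[
G=\{(x,k-l,y):T^kx=T^ly\},\qquad c_\varphi(x,k-l,y)=\varphi_k(x)-\varphi_l(y).
\]
Here $r(x,n,y)=x$ and $s(x,n,y)=y$. The topology has as a basis the sets
\[
Z(U,V,k,l)=\{(x,k-l,y):x\in U,\ y\in V,\ T^kx=T^ly\},
\]
with $U$ and $V$ open. The map $T$ is \emph{exact} if every nonempty open set is mapped onto $X$ by some $T^n$, $n\ge1$. In that case $G$ is minimal.

\section{The Main Result}

We first formulate the scaling hypothesis and compare it with that of \cite{IK}. A \emph{kernel} is a function $d:X\times X\to[0,\infty)$ such that $C^{-1}\rho\le d\le C\rho$ for some $C\ge1$. It need not be a metric. When a kernel has been chosen, we write $|U|=\sup_{x,y\in U}d(x,y)$. The symbol $\diam$ always refers to $\rho$.

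\begin{defn}\label{def:scaling}
A continuous cocycle $c$ is a \emph{scaling cocycle} if, for every finite family $\FF$ of compact bisections and every $\eps>0$, there are a kernel $d$ and $\kappa>0$ such that
\begin{equation}\label{eq:scaling}
\left|\log\frac{d(r(\gamma),r(\gamma'))}{d(s(\gamma),s(\gamma'))}+c(\gamma)\right|\le\eps
\end{equation}
whenever $\gamma,\gamma'$ lie in the same $S\in\FF$ and $0<\rho(s(\gamma),s(\gamma'))<\kappa$.
\end{defn}

We always take $\kappa$ so small that such pairs also satisfy $|c(\gamma)-c(\gamma')|\le\eps$. Then for $\gamma\in S\in\FF$ and $s(\gamma)\in U\subset s(S)$ with $\diam U<\kappa$,
\begin{equation}\label{eq:diam}
e^{-c(\gamma)-2\eps}|U|\le|g_SU|\le e^{-c(\gamma)+2\eps}|U|.
\end{equation}

For a local homeomorphism $T$ and $\varphi\in C(X,\mathbb R)$, put
\[
\Delta_n(x,y)=\log\frac{\rho(T^nx,T^ny)}{\rho(x,y)}-\varphi_n(x),\qquad
D_n=\limsup_{0<\rho(x,y)\to0}|\Delta_n(x,y)|,
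\]
with $D_n=0$ if $X$ is finite. We say that $(T,\varphi)$ satisfies the \emph{asymptotic scaling condition} if $D_1<\infty$ and $D_n/n\to0$. For sufficiently close $x\ne y$ we have
\begin{equation}\label{eq:Delta}
\Delta_{k+1}(x,y)=\Delta_1(x,y)+\Delta_k(Tx,Ty),
\end{equation}
so $D_n\le nD_1$. The local scaling condition of \cite{IK} is the case $D_1=0$.

\begin{prop}\label{prop:maps}
Let $T$ be a local homeomorphism and let $\varphi\in C(X,\mathbb R)$.
\begin{itemize}
\item[i.] If $(T,\varphi)$ satisfies the asymptotic scaling condition, then $c_\varphi$ is a scaling cocycle.
\item[ii.] Put $u(x)=\limsup_{y,z\to x,\,y\ne z}|\Delta_1(y,z)|$, with $u=0$ at isolated points. Suppose that $T$ is locally bi-Lipschitz and that $u=0$ almost everywhere for every $T$-invariant probability measure. Then $(T,\varphi)$ satisfies the asymptotic scaling condition.
\end{itemize}
\end{prop}

\begin{proof}
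i. We average along orbits, as in the construction of adapted metrics. Fix $n$ and choose $\kappa_0>0$ such that $|\Delta_k(x,y)|\le D_k+1$ for $k\le n$ and $0<\rho(x,y)<\kappa_0$. For these pairs put
\[
d(x,y)=\rho(x,y)\exp\Bigl(\frac1n\sum_{k=0}^{n-1}\Delta_k(x,y)\Bigr),
\]
and put $d=\rho$ for all other pairs. This is a kernel. By \eqref{eq:Delta}, all sufficiently close $x\neq y$ satisfy
\begin{equation}\label{eq:adapted}
\left|\log\frac{d(Tx,Ty)}{d(x,y)}-\varphi(x)\right|=\frac{|\Delta_n(x,y)|}{n}\le\frac{D_n+1}{n}.
\end{equation}

Given $\FF$ and $\eps$, cover $\bigcup\FF$ by finitely many sets $Z(U,V,k,l)$. Let $M$ bound the numbers $k+l$, and choose $n$ with $M(D_n+1)/n\le\eps$. Suppose that $\gamma,\gamma'\in S\in\FF$ have sufficiently close sources $y\ne y'$. Since $S$ is a compact bisection, their ranges $x,x'$ are close and they lie in a common set $Z(U,V,k,l)$ of the cover. Then $d(T^kx,T^kx')=d(T^ly,T^ly')$. Applying \eqref{eq:adapted} $k$ times on the left and $l$ times on the right gives \eqref{eq:scaling}.

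ii. By compactness $D_1<\infty$, and $u$ is bounded and upper semicontinuous. Take a sequence of pairs realizing $D_n$ and pass to a subsequence converging to a point $(x_n,x_n)$. By \eqref{eq:Delta}, $D_n\le\sum_{k<n}u(T^kx_n)$. Along a subsequence realizing $\limsup D_n/n$, the measures $\frac1n\sum_{k<n}\delta_{T^kx_n}$ converge to an invariant measure $\nu$. Upper semicontinuity gives $\limsup D_n/n\le\int u\,d\nu=0$.
\end{proof}

\begin{defn}
A point $x\in X$ is \emph{conical} if there are a compact set $K\subset G$ and $a>0$ such that, for infinitely many $n$, some $\gamma\in K^n\cap G_x$ satisfies $c(\gamma)\le-an$. We write $X_{\con}$ for the set of conical points.
\end{defn}

Since $\gamma$ scales lengths by about $e^{-c(\gamma)}$, these are the points at which $X$ can be magnified at an exponential rate.

\begin{thm}\label{thm:main}
Let $c$ be a scaling cocycle on $G$.
\begin{itemize}
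\item[i.] If $\beta=\dim X$ is finite, then there is a $\beta$-conformal measure $\mu$, and so $\omega_\mu$ is an $(\alpha,\beta)$-KMS state on $C^*(G)$. If $\dim X=\infty$, then there is a ground state.
\item[ii.] If $\dim X<\infty$, then $\Sigma=\bigcup_Y\Sigma_Y$, where $Y$ ranges over the nonempty closed invariant subsets of $X$ and
\[
\Sigma_Y=\begin{cases}
\{\dim Y\}&\text{if }Y\subset X_{\con},\\
\{\beta\in\mathbb R:\beta\ge\dim(Y\cap X_{\con})\}&\text{otherwise.}
\end{cases}
\]
\end{itemize}
In particular, this applies to $c_\varphi$ whenever $(T,\varphi)$ satisfies the local or the asymptotic scaling condition.
\end{thm}

The proof occupies the next six lemmas, in which $c$ is a scaling cocycle.

\begin{lem}\label{lem:expanding}
The following are equivalent.
\begin{itemize}
\item[(a)] $X_{\con}=X$.
\item[(b)] For every $x$ there is $\gamma\in G_x$ with $c(\gamma)<0$.
\item[(c)] There are $a>0$ and compact bisections $S_1,\dots,S_m$ such that $c\le-a$ on each $S_i$ and $X=\bigcup_is(S_i)$.
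\end{itemize}
If these conditions hold, then $\dim X<\infty$.
\end{lem}

\begin{proof}
Clearly (a) implies (b). Since $s$ is open, $c$ is continuous and $X$ is compact, (b) implies (c). If (c) holds, every $x$ is the source of arbitrarily long products of elements of $K=\bigcup_iS_i$, which gives (a).

Assume (c), and apply Definition \ref{def:scaling} to the sets $S_i^{-1}$ with $\eps=a/2$. Let $N(\delta)$ be the least number of sets $U$ with $|U|\le\delta$ needed to cover $X$. For small $\delta$ and $|U|\le\delta$, we have $|g_{S_i}^{-1}(U\cap r(S_i))|\le e^{-a/2}\delta$. Hence $N(e^{-a/2}\delta)\le mN(\delta)$, and $\dim X\le(2\log m)/a$.
\end{proof}

A \emph{cost} is a function $\tau$ from the nonempty subsets of $X$ to $[0,\infty)$. For $A\subset X$ put
\[
\Lambda_\tau(A)=\inf\Bigl\{\sum_{i=1}^k\tau(U_i):k\ge0,\ A\subset U_1\cup\dots\cup U_k\Bigr\}.
\]
This function is monotone and finitely subadditive. All our measures come from the next lemma.

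\begin{lem}\label{lem:construction}
Let $\beta\in\mathbb R$. Suppose that for every finite family $\FF$ of compact bisections and every $\eps>0$ there are costs $\tau,\sigma$ and $\kappa>0$ with the following properties.
\begin{itemize}
\item[(a)] For every $\delta>0$, $\tau$ is bounded away from zero on the sets with $\diam U\ge\delta$.
\item[(b)] $\Lambda_\tau(X)=0$ and $\Lambda_\sigma(X)>0$.
\item[(c)] If $\gamma\in S\in\FF$, $s(\gamma)\in U\subset s(S)$ and $\diam U<\kappa$, then
\[
\tau(g_SU)\le e^{-\beta c(\gamma)+\eps}\tau(U),\qquad
\sigma(g_SU)\le e^{-\beta c(\gamma)+\eps}\sigma(U).
\]
\end{itemize}
Then there is a $\beta$-conformal measure.
\end{lem}

\begin{proof}
Fix $j=(\FF,\eps)$ and the corresponding $\tau,\sigma,\kappa$. We may assume that $\kappa\le\eps$. By (a) there is $m>0$ such that $\tau(U)\ge m$ whenever $\diam U\ge\kappa$. By (b), $\Lambda_{\tau+\eta\sigma}(X)$ is positive for $\eta>0$. It tends to $0$ with $\eta$, because the covers are finite. Choose $\eta$ so that $\Lambda_j=\Lambda_{\tau+\eta\sigma}$ satisfies $0<\Lambda_j(X)<m$.

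Every $A\subset X$ now has $\Lambda_j(A)<m$. So $\Lambda_j(A)$ can be computed from covers whose members meet $A$ and have diameter less than $\eps$, indeed less than $\kappa$. In particular,
\begin{equation}\label{eq:additive}
\Lambda_j(A\cup A')=\Lambda_j(A)+\Lambda_j(A')\quad\text{if }\operatorname{dist}(A,A')>\eps.
\end{equation}
Direct the indices $j$ by increasing $\FF$ and decreasing $\eps$. By Tychonoff's theorem there is a subnet along which
\[
\lambda(A)=\lim_j\Lambda_j(A)/\Lambda_j(X)
\]
exists for every compact $A$. By \eqref{eq:additive}, $\lambda$ is a content. Let $\mu$ be the probability measure given by \eqref{eq:content}.

Let $S$ be an open bisection on which $-\beta c\le b$, and let $A\subset s(S)$ be compact. Choose a compact bisection $S'\subset S$ such that $s(S')$ is a neighborhood of $A$. For all large $j=(\FF,\eps)$, we have $S'\in\FF$, and every set of diameter less than $\eps$ that meets $A$ lies in $s(S')$. Applying (c) to the members of a cover of $A$ gives $\Lambda_j(g_SA)\le e^{b+\eps}\Lambda_j(A)$. Hence $\lambda(g_SA)\le e^b\lambda(A)$, and \eqref{eq:content} gives $\mu(r(S))\le e^b\mu(s(S))$. The same holds for open subsets of $S$, so by outer regularity
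\begin{equation}\label{eq:onesided}
\mu(r(E))\le e^b\mu(s(E))\quad\text{for all Borel }E\subset S.
\end{equation}

Finally, let $S$ be any open bisection and let $\theta>0$. Partition $S$ into the sets $E_k=\{\gamma\in S:k\theta\le-\beta c(\gamma)<(k+1)\theta\}$, $k\in\mathbb Z$. Each $E_k$ lies in an open bisection on which $|-\beta c-k\theta|<\theta$. Applying \eqref{eq:onesided} to $E_k$ and to $E_k^{-1}$ gives
\[
e^{(k-1)\theta}\mu(s(E_k))\le\mu(r(E_k))\le e^{(k+1)\theta}\mu(s(E_k)).
\]
Summing over $k$ and letting $\theta\to0$ proves \eqref{eq:conformal}.
\end{proof}

\begin{lem}\label{lem:dim}
If $\beta=\dim X<\infty$, then there is a $\beta$-conformal measure.
\end{lem}

\begin{proof}
Given $\FF$ and $\eps$, let $M$ bound $|c|$ on $\bigcup\FF$. Choose $\theta>0$ with $\theta M+2\theta(\beta+\theta)\le\eps$, and with $\theta<\beta$ if $\beta>0$. Take $d$ and $\kappa$ from Definition \ref{def:scaling} for $\FF$ and $\theta$. Put
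\[
\tau(U)=|U|^{\beta+\theta},\qquad
\sigma(U)=\begin{cases}|U|^{\beta-\theta}&\text{if }\beta>0,\\1&\text{if }\beta=0.\end{cases}
\]
We check the conditions of Lemma \ref{lem:construction}. Condition (a) is clear, and (c) follows from \eqref{eq:diam} and the choice of $\theta$. Since $\HH^{\beta+\theta}(X)=0$, there are open covers of $X$ of arbitrarily small $\tau$-cost, and these have finite subcovers. So $\Lambda_\tau(X)=0$. If $\beta>0$, then $\Lambda_\sigma(X)=0$ would imply $\HH^{\beta-\theta}(X)=0$, which is false. If $\beta=0$, then $\Lambda_\sigma(X)=1$. This proves (b).
\end{proof}

\begin{lem}\label{lem:halfline}
Suppose that $\dim X<\infty$ and $X_{\con}\ne X$. Then there is a $\beta$-conformal measure for every real $\beta>\dim X_{\con}$.
\end{lem}

\begin{proof}
Fix $q>\max(\beta,\dim X)$. Given $\FF$ and $\eps$, choose $\theta>0$ with $2\theta(2q+|\beta|)\le\eps$, and take $d$ and $\kappa$ for $\FF$ and $\theta$. Let $K$ be a compact symmetric set containing $\bigcup\FF$, and define
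\[
R(x)=\inf\{e^{c(\gamma)+n\theta}:n\ge0,\ \gamma\in K^n\cap G_x\}\in[0,1].
\]
This function has three properties.

First, $R(x_0)=1$ for some $x_0$, because Lemma \ref{lem:expanding} provides a point $x_0$ with $c\ge0$ on $G_{x_0}$.

Second, if $R(x)=0$ then $x$ is conical. Indeed, $c$ is bounded on each $K^n$, so there must be infinitely many $n$ with $c(\gamma)\le-n\theta$ for some $\gamma\in K^n\cap G_x$.

Third, $R$ scales like a length. If $\gamma_0\in K$ and $\gamma\in K^n\cap G_{r(\gamma_0)}$, then $\gamma\gamma_0\in K^{n+1}\cap G_{s(\gamma_0)}$. Thus $R(s(\gamma_0))\le e^{c(\gamma_0)+\theta}R(r(\gamma_0))$, and the same holds for $\gamma_0^{-1}$. Write $R(U)=\sup_UR$. For $\gamma,S,U$ as in \eqref{eq:diam} it follows that
\begin{equation}\label{eq:R}
e^{-c(\gamma)-2\theta}R(U)\le R(g_SU)\le e^{-c(\gamma)+2\theta}R(U).
\end{equation}

Now define
\[
\tau(U)=|U|^q\max\bigl(|U|,R(U)\bigr)^{\beta-q},\qquad\sigma(U)=R(U)^\beta,
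\]
with $\tau(U)=0$ if $|U|=0$. If $\beta\le0$, then $X_{\con}$ is empty and $R>0$ everywhere. So $\sigma$ is finite in all cases.

Condition (a) of Lemma \ref{lem:construction} holds because $\tau(U)\ge|U|^q\max(|X|,1)^{\beta-q}$. By \eqref{eq:diam} and \eqref{eq:R},
\[
\tau(g_SU)\le e^{-\beta c(\gamma)+2\theta(2q-\beta)}\tau(U),\qquad
\sigma(g_SU)\le e^{-\beta c(\gamma)+2\theta|\beta|}\sigma(U),
\]
which gives (c). Every cover of $X$ has a member containing $x_0$, so $\Lambda_\sigma(X)\ge1$.

It remains to show that $\Lambda_\tau(X)=0$. Write $X=\bigcup_{n\ge0}Z_n$, where $Z_0=\{R=0\}$ and $Z_n=\{R\ge1/n\}$ for $n\ge1$. If $Z_0$ is nonempty, then $\beta>\dim X_{\con}\ge0$, so $\HH^\beta(Z_0)=0$ and $\tau(U)\le|U|^\beta$ for all $U$. For $n\ge1$ we have $\HH^q(Z_n)=0$, and $\tau(U)\le n^{q-\beta}|U|^q$ whenever $U$ meets $Z_n$. Hence, given $\zeta>0$, each $Z_n$ has a countable open cover of total $\tau$-cost less than $2^{-n}\zeta$. Finitely many of these open sets cover $X$, so $\Lambda_\tau(X)\le2\zeta$.
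\end{proof}

The remaining two lemmas restrict the possible exponents. They follow the familiar method of comparing a small ball with a magnified copy of it.

\begin{lem}\label{lem:transport}
For every compact $K\subset G$ and $\eps>0$ there are $\kappa>0$ and $C\ge1$ with the following property. Let $\gamma_n\cdots\gamma_1$ be a product of elements of $K$, and put
\[
x_0=s(\gamma_1),\quad x_k=r(\gamma_k),\quad L_0=0,\quad L_k=-c(\gamma_k\cdots\gamma_1).
\]
If $\delta>0$ and $\delta e^{L_k+k\eps}\le\kappa$ for $0\le k<n$, then every $\beta$-conformal measure $\mu$ satisfies
\[
\mu\bigl(B(x_n,C\delta e^{L_n+n\eps})\bigr)\ge e^{\beta L_n-n|\beta|\eps}\mu(B(x_0,\delta)).
\]
\end{lem}

\begin{proof}
By compactness there are a finite family $\FF$ of compact bisections and $\kappa_1>0$ such that each $\gamma\in K$ lies in the interior $S^\circ$ of some $S\in\FF$ with $B(s(\gamma),\kappa_1)\subset s(S^\circ)$. Write $g_\gamma=g_S$. Take a kernel $d$ for $\FF$ and $\eps$, with $C_0^{-1}\rho\le d\le C_0\rho$, and decrease $\kappa_1$ so that it serves in Definition \ref{def:scaling}. For every open $U\subset B(s(\gamma),\kappa_1)$ and $y\in U$ we then have
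\[
d(r(\gamma),g_\gamma y)\le e^{-c(\gamma)+\eps}d(s(\gamma),y),\qquad
\mu(g_\gamma U)\ge e^{-\beta c(\gamma)-|\beta|\eps}\mu(U).
\]
Put $C=C_0^2$, $\kappa=\kappa_1/C$, $U_0=B(x_0,\delta)$ and $U_k=g_{\gamma_k}U_{k-1}$. By induction, $d(x_k,y)<C_0\delta e^{L_k+k\eps}$ for $y\in U_k$. Thus $U_k\subset B(x_k,C\delta e^{L_k+k\eps})$. For $k<n$ this ball lies in $B(x_k,\kappa_1)$, so the induction can continue. Multiplying the $n$ inequalities for $\mu$ finishes the proof.
\end{proof}

\begin{lem}\label{lem:necessary}
Let $\mu$ be a $\beta$-conformal measure with full support. Then $\beta\ge\dim X_{\con}$. If $X_{\con}=X$, then $\beta=\dim X$.
\end{lem}

\begin{proof}
For the first assertion we may assume that $X_{\con}$ is nonempty. Let $x$ be conical, with corresponding $K$ and $a$. Fix $\theta\in(0,1)$, and take $\kappa$ and $C$ from Lemma \ref{lem:transport} for $K^{-1}$ and $\eps=a\theta/2$. Since $\mu$ has full support, $m_0=\inf_y\mu(B(y,\kappa))$ is positive.

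For arbitrarily large $n$ there is a product $\gamma_n\cdots\gamma_1\in K^n$ with $x_0=x$ and $L_n\ge an$. Choose $m$ to maximize $L_k-ak/2$ over $0\le k\le n$, and put $L=L_m$. Then
\[
L\ge an/2\ge am/2,\qquad L-L_{m-k}\ge ak/2\quad(0\le k\le m).
\]
By the second inequality, Lemma \ref{lem:transport} applies with $\delta=\kappa$ to the product $\gamma_1^{-1}\cdots\gamma_m^{-1}$, which leads from $x_m$ to $x$. Since $m\eps\le\theta L$, we obtain
\[
\mu\bigl(B(x,C\kappa e^{-(1-\theta)L})\bigr)\ge m_0e^{-(\beta+|\beta|\theta)L}
\]
for arbitrarily large $L$. The left side is at most $1$, so $\beta\ge0$. Given $p>\beta$, choose $\theta$ with $\beta(1+\theta)<p(1-\theta)$. Then $\mu(B(x,\delta))\ge\delta^p$ for arbitrarily small $\delta$. This holds at every conical point, so $\dim X_{\con}\le p$ by (D2). Hence $\beta\ge\dim X_{\con}$.

Now suppose that $X_{\con}=X$. We must show that $\beta\le\dim X$, and we may assume that $\beta>0$. Take $a$ and $K=\bigcup_iS_i$ from Lemma \ref{lem:expanding}. Fix $\theta\in(0,1)$, and take $\kappa$ from Lemma \ref{lem:transport} for $K$ and $\eps=a\theta$. Every $x$ starts an infinite composable sequence in $K$, and along it $k\eps\le\theta L_k$. For $0<\delta\le\kappa$, let $n$ be the least integer with $\delta e^{L_n+n\eps}>\kappa$. Then $e^{(1+\theta)L_n}>\kappa/\delta$, and Lemma \ref{lem:transport} gives
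\[
\mu(B(x,\delta))\le e^{-\beta(1-\theta)L_n}\le(\delta/\kappa)^{\beta(1-\theta)/(1+\theta)}.
\]
Apply (D1) and let $\theta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
i. The finite-dimensional case is Lemma \ref{lem:dim}. If $\dim X=\infty$, then Lemma \ref{lem:expanding} gives a point $x$ with $c\ge0$ on $G_x$, and hence a ground state.

ii. Let $Y$ be a nonempty closed invariant set. Then $G|_Y=s^{-1}(Y)$ is an \'etale groupoid on which $c$ is a scaling cocycle, and its conical set is $Y\cap X_{\con}$. Its conformal measures are the conformal measures of $G$ that are concentrated on $Y$. Apply Lemma \ref{lem:dim} to $G|_Y$ if $Y\subset X_{\con}$, and Lemma \ref{lem:halfline} otherwise. Since $\Sigma$ is closed, we get $\Sigma_Y\subset\Sigma$.

Conversely, let $\mu$ be $\beta$-conformal. Its support $Y$ is closed and, by \eqref{eq:conformal}, invariant. Lemma \ref{lem:necessary} for $G|_Y$ shows that $\beta\in\Sigma_Y$.
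\end{proof}

\begin{cor}\label{cor:minimal}
Let $G$ be minimal, let $c$ be a scaling cocycle, and let $\dim X<\infty$. Then
\[
\Sigma=\begin{cases}
\{\dim X\}&\text{if }X_{\con}=X,\\
[\dim X_{\con},\infty)&\text{if }\emptyset\ne X_{\con}\ne X,\\
\mathbb R&\text{if }X_{\con}=\emptyset.
\end{cases}
\]
\end{cor}

For exact maps the conical set can be read off from forward orbits. This gives a necessary and sufficient condition for uniqueness of the inverse temperature. In \cite{IK}, uniqueness is obtained for positively expansive maps under the Bowen condition.

\begin{cor}\label{cor:exact}
Let $T$ be exact and let $(T,\varphi)$ satisfy the asymptotic scaling condition. Suppose that $X$ has more than one point and that $\dim X<\infty$. Put
\[
X_+=\{x\in X:\limsup_{n\to\infty}\varphi_n(x)/n>0\}.
\]
If $X_+=X$, then $\Sigma=\{\dim X\}$. Otherwise $\Sigma=\{\beta\in\mathbb R:\beta\ge\dim X_+\}$.
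\end{cor}

\begin{proof}
By Corollary \ref{cor:minimal} it suffices to show that $X_{\con}=X_+$. The set $K=\{(Tz,-1,z):z\in X\}$ is compact, and $(T^nx,-n,x)\in K^n$ has cocycle $-\varphi_n(x)$. So $X_+\subset X_{\con}$.

We claim that for each $b>0$ the numbers $\varphi_n(y)+bn$, $y\in X$, $n\ge0$, are bounded below. Suppose not. Given $y$ and $n$, choose $k\le n$ to maximize $\varphi_k(y)+bk$, and put $z=T^ky$. Then $\varphi_i(z)\le-bi$ for $i\le n-k$, and $n-k\to\infty$ as $\varphi_n(y)+bn\to-\infty$. By compactness some $z$ satisfies $\varphi_i(z)\le-bi$ for all $i$. Use \eqref{eq:adapted} with a kernel for which the right side is at most $b/2$. By induction, $d(T^iz,T^iz')\le e^{-bi/2}d(z,z')$ for all $i$ and all $z'$ in a small ball $B$ about $z$. So $\diam T^iB\to0$. This contradicts exactness, and the claim follows.

Now let $x$ be conical, with corresponding $K$ and $a$. There is $M\ge1$ such that every element of $K^N$ has the form $(y,m-n,z)$ with $T^my=T^nz$ and $m,n\le MN$. For infinitely many $N$ we therefore have $\varphi_m(y)-\varphi_n(x)\le-aN$ for some $y$ and some $m,n\le MN$. The claim with $b=a/(2M)$ gives a constant $C$ such that $\varphi_n(x)\ge aN/2-C$. Thus $n\to\infty$ with $N$, and $\varphi_n(x)\ge bn-C$. So $x\in X_+$.
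\end{proof}

\begin{rem}
These results concern the inverse temperature, and the state itself need not be unique. Quas \cite{Qu} constructed a $C^1$ expanding map of the circle that preserves Lebesgue measure but is not ergodic. The normalized restrictions of Lebesgue measure to invariant sets then give several KMS states at $\beta=1$.
\end{rem}

\section{Examples}

\subsection{Cuntz algebras}

Let $T$ be the shift on $X=\{1,\dots,n\}^{\mathbb N}$, $n\ge2$, so that $C^*(G)\cong\mathcal O_n$. For each continuous $f>1$, \cite[Section 4.2]{IK} constructs a metric for which $T$ satisfies the local scaling condition with $\varphi=\log f$. Here $X_+=X$, so $\dim X<\infty$ by Lemma \ref{lem:expanding}. Corollary \ref{cor:exact} gives $\Sigma=\{\dim X\}$, with no assumption on the Hausdorff measure or on the regularity of $f$.

Finite dimension cannot be omitted from Theorem \ref{thm:main}(ii). Let the distance between two sequences be $1/(k+1)$, where $k$ is the length of their longest common prefix. Then $\dim X=\infty$, and the local scaling condition holds with $\varphi=0$. The conical set is empty, so the formula would give $\Sigma=\mathbb R$. But the action is trivial and $\mathcal O_n$ has no tracial state, so $\Sigma=\emptyset$.

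\subsection{Pointwise scaling}

The theorem of \cite{IK} assumes both that the limit \eqref{eq:limit} is uniform and that the Hausdorff measure is finite and positive. Theorem \ref{thm:main} drops the second assumption. One can instead drop the first, by a routine change of variables.

\begin{prop}
Suppose that $\beta>0$, that $0<\HH^\beta(X)<\infty$, and that \eqref{eq:limit} holds at each non-isolated point, with $\varphi$ continuous. Then $\HH^\beta/\HH^\beta(X)$ is $\beta$-conformal for $c_\varphi$.
\end{prop}

\begin{proof}
Let $U$ be an open set on which $T$ is injective and $|\varphi-b|<\eps$. Let $A_n$ be the set of $x\in U$ such that
\[
e^{b-\eps}\rho(x,y)\le\rho(Tx,Ty)\le e^{b+\eps}\rho(x,y)\quad\text{for all }y\in B(x,1/n).
\]
These sets are closed in $U$ and cover $U$. So every Borel set $E\subset U$ is a countable disjoint union of Borel sets, each of which lies in some $A_n$ and has diameter less than $1/n$. On each piece $T$ is bi-Lipschitz with constants $e^{b\pm\eps}$. Hence
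\[
e^{\beta(b-\eps)}\HH^\beta(E)\le\HH^\beta(TE)\le e^{\beta(b+\eps)}\HH^\beta(E).
\]
Partitioning and letting $\eps\to0$ gives $\HH^\beta(TE)=\int_Ee^{\beta\varphi}\,d\HH^\beta$ for every Borel set $E$ on which $T$ is injective. Iterating this identity gives \eqref{eq:conformal}.
\end{proof}

The two assumptions cannot be dropped together.

\begin{prop}\label{prop:counter}
There is an ultrametric $\rho$ on $X=\{0,1,2\}^{\mathbb N}$, inducing the product topology, with the following properties.
\begin{itemize}
\item[i.] The shift $T$ satisfies $2\le\rho(Tx,Ty)/\rho(x,y)\le4$ if $x\ne y$ and $x_1=y_1$.
\item[ii.] The limit \eqref{eq:limit} holds at every point, with $\varphi=\log4$.
\item[iii.] $1\le\dim X<\infty$, while $\Sigma=\{\log3/\log4\}$.
\end{itemize}
In particular, there is no KMS state at inverse temperature $\dim X$.
\end{prop}

\begin{proof}
Call a finite word \emph{slow} if it contains the letter $2$ and has length at most $k^3$, where $k$ is the position of its first $2$. Put $a(w)=2$ if $w$ is slow and $a(w)=4$ otherwise. Define
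\[
P_n(x)=\prod_{j=1}^na(x_j\cdots x_n),\qquad Q_n(x)=\max_{0\le m\le n}P_m(x),
\]
with $P_0=1$. For $x\ne y$ let $\rho(x,y)=1/Q_n(x)$, where $n$ is the length of their longest common prefix. The number $Q_n(x)$ depends only on $x_1\cdots x_n$, is nondecreasing in $n$, and lies in $[2^n,4^n]$. So $\rho$ is an ultrametric that induces the product topology, and $\dim X\le\log3/\log2$.

For $n\ge1$ we have
\[
Q_n(x)=\max_{1\le m\le n}a(x_1\cdots x_m)P_{m-1}(Tx),\qquad
Q_{n-1}(Tx)=\max_{1\le m\le n}P_{m-1}(Tx).
\]
Their quotient is $\rho(Tx,Ty)/\rho(x,y)$, which proves (i). A fixed $x$ has only finitely many slow prefixes. Both maxima tend to infinity with $n$, so for large $n$ they are attained only at indices $m$ with $a(x_1\cdots x_m)=4$. Then $Q_n(x)=4Q_{n-1}(Tx)$, which proves (ii).

A $\beta$-conformal measure gives mass $4^{-\beta}$ to each of the three cylinders of length one, so $\beta=\log3/\log4$. The uniform Bernoulli measure is conformal with this exponent.

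Let $Z$ be the compact set of sequences in which $x_j=2$ exactly when $j$ is a square. Fix $x\in Z$ and $n\ge1$. If $j\le n$ and $x_j\cdots x_n$ is not slow, then either it contains no $2$, or its first $2$ has position less than $n^{1/3}$. The first case occurs for at most $2\sqrt n$ values of $j$, and the second for at most $\sqrt n\cdot n^{1/3}$ values. Hence
\[
Q_n(x)\le2^{n+3n^{5/6}}\qquad(x\in Z).
\]
Let $\nu$ be the measure on $Z$ for which the free coordinates are independent and uniform in $\{0,1\}$. A Borel set $U\subset Z$ whose longest common prefix has length $n$ satisfies
\[
\nu(U)\le2^{-n+\sqrt n},\qquad\diam U\ge2^{-n-3n^{5/6}}.
\]
So for each $p\in(0,1)$ there is $C_p$ with $\nu(U)\le C_p(\diam U)^p$ for all Borel $U\subset Z$. By (D1), $\dim Z\ge1$.
\end{proof}

In this example the entropy divided by the Lyapunov exponent is $\log3/\log4<\dim X$. Thus, in versions of Bowen's formula for metric spaces such as \cite[Theorem 2.4]{Cl}, the limit defining conformality has to be understood as uniform.

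\subsection{Groups of diffeomorphisms of $\mathbb T$}

Let $\Gamma$ be a countable group of $C^1$ diffeomorphisms of the circle, and let $X\subset\mathbb T$ be a nonempty closed invariant set. The transformation groupoid $G=\Gamma\times X$ has $s(g,x)=x$ and $r(g,x)=gx$. It carries the cocycle $c(g,x)=-\log|g'(x)|$.

A compact bisection involves only finitely many $g$, and two of its elements with close sources involve the same $g$. By the mean value theorem, \eqref{eq:scaling} holds with $d=\rho$. So $c$ is a scaling cocycle. If $\Gamma$ is finitely generated, the conical points are those at which the Lyapunov expansion exponent of \cite{DKN} is positive. Theorem \ref{thm:main} and Lemma \ref{lem:expanding} give the following.

\begin{cor}\label{cor:circle}
For $\beta=\dim X$ there is a probability measure $\mu$ on $X$ such that
\[
\mu(gA)=\int_A|g'|^\beta\,d\mu
\]
for all $g\in\Gamma$ and all Borel $A\subset X$. Suppose that $X$ is minimal. If every $x\in X$ satisfies $|g'(x)|>1$ for some $g$, then $\dim X$ is the only possible exponent. Otherwise the possible exponents are exactly the real numbers $\beta\ge\dim X_{\con}$.
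\end{cor}

The measure may have atoms. This cannot be avoided, since \cite{HJX} gives a $C^\infty$ example whose exceptional minimal set carries no atomless conformal measure.

\subsection{The Sierpinski octafold}

Let $X$ and $T$ be as in \cite[Section 4.6]{IK}. The space $X$ consists of four Sierpinski gaskets on alternate faces of the octahedron with vertices $\pm e_1,\pm e_2,\pm e_3$. The map $T$ fixes these vertices, and it takes each of the twelve cells of level one onto one of the gaskets by a similarity of ratio $2$. Let $\varphi=\log2$.

Near $\pm e_1$, the formula for $T$ in \cite{IK} gives
\[
T(\pm e_1+v)=\pm e_1+2(v_1,\mp v_3,\mp v_2),
\]
and the other vertices are treated by permuting coordinates. So $T$ is a similarity of ratio $2$ near every point except the twelve midpoints of the edges. At a midpoint two cells meet at a positive angle, as do their images, so $T$ is bi-Lipschitz near it.

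The function $u$ of Proposition \ref{prop:maps} therefore vanishes off the midpoints. These are mapped to fixed vertices, so they are not periodic and no invariant probability measure charges them. Hence the asymptotic scaling condition holds, although the local scaling condition does not. Theorem \ref{thm:main} gives a KMS state at $\beta=\log3/\log2$, which in \cite{IK} required a separate argument.

\begin{thebibliography}{99}

\bibitem{BJ} C. J. Bishop and P. W. Jones, \emph{Hausdorff dimension and Kleinian groups}, Acta Math. \textbf{179} (1997), 1--39.

\bibitem{BR} O. Bratteli and D. W. Robinson, \emph{Operator algebras and quantum statistical mechanics 2}, second ed., Springer, 1997.

\bibitem{CV} J. Christensen and S. Vaes, \emph{KMS spectra for group actions on compact spaces}, arXiv:2104.13890.

\bibitem{Cl} V. Climenhaga, \emph{Bowen's equation in the non-uniform setting}, arXiv:0908.4126.

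\bibitem{DU} M. Denker and M. Urba\'nski, \emph{On Sullivan's conformal measures for rational maps of the Riemann sphere}, Nonlinearity \textbf{4} (1991), 365--384.

\bibitem{DKN} B. Deroin, V. Kleptsyn and A. Navas, \emph{On the question of ergodicity for minimal group actions on the circle}, Mosc. Math. J. \textbf{9} (2009), 263--303; arXiv:0806.1974.

\bibitem{FGLP} C. Farsi, E. Gillaspy, N. S. Larsen and J. A. Packer, \emph{Generalized gauge actions on $k$-graph $C^*$-algebras: KMS states and Hausdorff structure}, arXiv:1807.08665.

\bibitem{Ha} P. R. Halmos, \emph{Measure theory}, Van Nostrand, 1950.

\bibitem{HJX} W. He, Y. Jiao and D. Xu, \emph{Dimension theory of group actions by circle diffeomorphisms II: Minimal sets}, with an appendix joint with W. Yang, arXiv:2304.08372.

\bibitem{He} J. Heinonen, \emph{Lectures on analysis on metric spaces}, Springer, 2001.

\bibitem{IK} M. Ionescu and A. Kumjian, \emph{Hausdorff measures and KMS states}, arXiv:1002.0790.

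\bibitem{KR} A. Kumjian and J. Renault, \emph{KMS states on $C^*$-algebras associated to expansive maps}, Proc. Amer. Math. Soc. \textbf{134} (2006), 2067--2078.

\bibitem{Mc} C. T. McMullen, \emph{Hausdorff dimension and conformal dynamics II: Geometrically finite rational maps}, Comment. Math. Helv. \textbf{75} (2000), 535--593.

\bibitem{My} J. Mycielski, \emph{Remarks on invariant measures in metric spaces}, Colloq. Math. \textbf{32} (1974), 105--112.

\bibitem{Ne} S. Neshveyev, \emph{KMS states on the $C^*$-algebras of non-principal groupoids}, J. Operator Theory \textbf{70} (2013), 513--530.

\bibitem{Pl} V. A. Pliss, \emph{On a conjecture of Smale}, Differ. Uravn. \textbf{8} (1972), 268--282.

\bibitem{Pr} F. Przytycki, \emph{Lyapunov characteristic exponents are nonnegative}, Proc. Amer. Math. Soc. \textbf{119} (1993), 309--317.

\bibitem{Qu} A. Quas, \emph{Non-ergodicity for $C^1$ expanding maps and $g$-measures}, Ergodic Theory Dynam. Systems \textbf{16} (1996), 531--543.

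\bibitem{Re} J. Renault, \emph{A groupoid approach to $C^*$-algebras}, Lecture Notes in Math. 793, Springer, 1980.

\bibitem{Ru} H. H. Rugh, \emph{On the dimensions of conformal repellers. Randomness and parameter dependency}, Ann. of Math. \textbf{168} (2008), 695--748.

\bibitem{Su79} D. Sullivan, \emph{The density at infinity of a discrete group of hyperbolic motions}, Publ. Math. IH\'ES \textbf{50} (1979), 171--202.

\bibitem{Su87} D. Sullivan, \emph{Related aspects of positivity in Riemannian geometry}, J. Differential Geom. \textbf{25} (1987), 327--351.

\bibitem{Th} K. Thomsen, \emph{KMS states and conformal measures}, arXiv:1109.2336.

\end{thebibliography}

\end{document}
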